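\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SDG}{\mathcal{SDG}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tG}{\widetilde\Gamma}

\begin{document}
\title[Rank and extreme states]{The classification problem for finite rank dimension groups: rank and extreme states}
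\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak Borel reducibility order on the isomorphism problems for simple unital dimension groups of rank $n\geq3$ with $k$ extreme states. For fixed $n$, these problems are pairwise Borel incomparable. We also show that complexity increases with rank without assuming simplicity or a unit, and we settle two conjectures of Ellis.
\end{abstract}

\maketitle

Dimension groups are the ordered abelian groups which classify AF-algebras. Building on the work of Hjorth \cite{hjorth} and Thomas \cite{thomas} on torsion-free abelian groups, Ellis \cite{ellis} showed that classifying the simple unital dimension groups of rank $n$ becomes strictly harder as $n$ grows. His lower bound places a torsion-free abelian group of rank $n-1$ in the infinitesimals, and he conjectured that this accounts for all of the complexity.

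We show that the order is a separate source of complexity. Already in rank $3$ it cannot be coded by torsion-free abelian groups of any finite rank. Our main result (Theorem \ref{main}) splits Ellis's hierarchy according to the number of extreme states, and finds the exact increase in rank that a weak Borel reduction needs in order to change this number. For ordinary Borel reductions we get the exact answer when the number of states does not decrease, and lower bounds when it does. We also remove both hypotheses from Ellis's theorem (Theorem \ref{rank}).

Apart from \cite{ellis}, the closest work concerns Archimedean orders on $\Q^n$. These were studied by Calderoni, Marker, Motto Ros and Shani \cite{cmms}, and Poulin \cite{poulin} proved that their isomorphism relation is not hyperfinite for $n\geq3$ and not treeable for $n\geq4$. Gao, Li and Sun \cite{gls} applied Poulin's work to Cantor minimal systems. The use of superrigidity for such problems goes back to Adams and Kechris \cite{ak}. We rely on the rigidity theorems of Ioana \cite{ioana} and of Drimbe and Vaes \cite{dv} for dense subgroups of Lie groups.

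Section \ref{defs} gives the definitions and states the theorems. In Section \ref{marked} we code the order of a dimension group by finitely many functionals. Section \ref{reductions} constructs the reductions and treats the small ranks. After collecting facts about cocycles in Section \ref{cocycles}, we prove a rigidity theorem in Section \ref{rigidity} and deduce Theorem \ref{main} in Section \ref{proofmain}. Section \ref{applications} contains the remaining proofs.

\section{Dimension Groups and Extreme States}\label{defs}

\begin{definition}
A \emph{dimension group} $(A,A^+,\Sigma)$ is a directed, unperforated, partially ordered abelian group with Riesz interpolation, together with a \emph{scale}: a hereditary, upward directed set $\Sigma\subseteq A^+$ which generates $A^+$. It is \emph{unital} if $\Sigma=[0,u]$ for some $u$. It is \emph{simple} if its only \emph{ideals} (directed convex subgroups) are $0$ and $A$. Given an order unit $u$, a \emph{state} is a positive homomorphism $\tau:A\to\R$ with $\tau(u)=1$. An element is \emph{infinitesimal} if all states vanish on it.
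\end{definition}

\begin{thm}[{\cite{ehs}, \cite[Chapter 14]{goodearl}}]\label{ehs}
Let $A$ be torsion-free abelian of finite rank, let $u\in A$, and let $(\tau_1,\dots,\tau_k):A\to\R^k$ be a homomorphism with dense image and $\tau_i(u)=1$. Declare $a>0$ when $\tau_i(a)>0$ for all $i$. Then $A$ is a simple dimension group with unit $u$, and its extreme states are $\tau_1,\dots,\tau_k$. Every noncyclic simple unital dimension group of finite rank arises in this way.
\end{thm}

We write $(A,u;\tau_1,\dots,\tau_k)$ for this dimension group, and use the same notation in the cyclic case. In rank $n$, each of the values $1\leq k\leq n$ occurs.

\begin{definition}
Let $\DG_n$ be the standard Borel space of dimension groups whose underlying group is a rank $n$ subgroup of $\Q^n$. For a class $\mathcal C$, let $\cong_n^{\mathcal C}$ be isomorphism on the members of $\mathcal C$ in $\DG_n$. For the simple unital groups we write $\cong_n^+$. Let $\SDG_{n,k}\subseteq\DG_n$ consist of the simple unital groups with exactly $k$ extreme states, and let $\cong^+_{n,k}$ be isomorphism on it. Let $\cong_n$ be isomorphism of rank $n$ subgroups of $\Q^n$.
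\end{definition}

All of these are orbit equivalence relations of $\GL_n(\Q)$. For countable Borel equivalence relations $E$ and $F$, a \emph{weak Borel reduction} is a countable-to-one Borel homomorphism from $E$ to $F$. We write $E\leq_B^wF$ if one exists. This follows from $E\leq_BF$, but the converse fails in general \cite{adams}.

\begin{thm}[\cite{ellis}]\label{ellis}
If $n\geq1$, then $(\cong_n^+)<_B(\cong_{n+1}^+)$ and $(\cong_n)\leq_B(\cong_{n+1}^+)$.
\end{thm}

To state our main theorem, put
\[
\mu(n,k,l)=\begin{cases}
n-k+l&\text{if }l\geq k,\\
k(n-1)+\max\{1,l-1\}&\text{if }l<k\text{ and }(k,l)\neq(4,3),\\
\min\{4n-3,\binom{n+1}{2}\}&\text{if }(k,l)=(4,3).
\end{cases}
\]

\begin{thm}\label{main}
Let $n\geq3$, $1\leq k\leq n$ and $1\leq l\leq m$.
\begin{enumerate}
\item[(a)] $(\cong^+_{n,k})\leq^w_B(\cong^+_{m,l})$ if and only if $m\geq\mu(n,k,l)$.
\item[(b)] Suppose that $l\geq k$, or that $m\leq2n-2$, or that $k\leq n-2$ and $m\leq\binom n2$. Then
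\[
(\cong^+_{n,k})\leq_B(\cong^+_{m,l})\iff k\leq l\text{ and }n-k\leq m-l.
\]
\end{enumerate}
\end{thm}

Thus $\cong_n^+$ is the disjoint union of $n$ pairwise incomparable relations, none of which reduces to a piece of lower rank. Part (a) is false for $\leq_B$: the relation $\cong^+_{5,2}$ is weakly Borel reducible to $\cong^+_{9,1}$ but not Borel reducible to it.

\begin{thm}\label{rank}
Let $\mathcal C$ be the class of all dimension groups, or of the simple ones, the unital ones, or the simple unital ones. Then $(\cong_n^{\mathcal C})<_B(\cong_{n+1}^{\mathcal C})$ for all $n\geq1$. If $n\geq2$, then even $(\cong^+_{n+1,1})\not\leq_B^w(\cong_n^{\mathcal C})$.
\end{thm}

Ellis conjectured that $(\cong_n)\sim_B(\cong^+_{n+1})$ for all $n$, and that $\bigsqcup_n\cong_n^+$ is not universal. The first holds only for $n=1$, and the second is true.

\begin{thm}\label{conj}\leavevmode
\begin{enumerate}
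\item[(a)] $(\cong^+_n)\leq_B(\cong_m)$ if and only if $n\leq2$. Hence $(\cong_1)\sim_B(\cong_2^+)$, while $(\cong_n)<_B(\cong^+_{n+1})$ for all $n\geq2$.
\item[(b)] The universal countable Borel equivalence relation $E_\infty$ is not weakly Borel reducible to $\bigsqcup_n\cong_n^+$.
\end{enumerate}
\end{thm}

\section{The standard Borel space of marked groups}\label{marked}

\begin{definition}
A \emph{mark} on $\Q^m$ is a pair $(W,\R\tau)$, where $W\subseteq\Q^m$ is an affine subspace and $\tau:W\to\R$ is an affine map, possibly zero. Let $\Omega_{m,j}$ be the standard Borel space of rank $m$ subgroups of $\Q^m$ together with a list of $j$ marks. The group $\Theta=\GL_m(\Q)\times\Sym_j$ acts on $\Omega_{m,j}$, with the second factor reordering the list.
\end{definition}

Finite descriptions of the positive cone go back to Effros and Shen \cite{es} and to Maloney and Tikuisis \cite{mt}. We need one which includes the scale.

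\begin{lemma}\label{coding}
There is a finite-to-one, $\GL_m(\Q)$-equivariant Borel map which sends each member of $\DG_m$ to its underlying group together with a finite set of marks. The marks of $(A,u;\tau_1,\dots,\tau_k)$ are $(\{u\},0)$ and the $(\Q^m,\R\tau_i)$.
\end{lemma}

\begin{proof}
We use standard facts from \cite[Chapters 2--4 and 10]{goodearl}. The ideals of $A$ are pure subgroups and form a distributive lattice. This lattice has finite length, so it is finite. Hence each ideal $I\neq0$ has an order unit. Its state space is a finite-dimensional simplex, and the set $\partial I$ of vertices is independent of the order unit up to positive scalars. Put $\partial0=\emptyset$. By unperforation, $a\in I$ is an order unit of $I\neq0$ exactly when $\tau(a)>0$ for all $\tau\in\partial I$. Therefore
\[
A^+=\bigcup_I\{a\in I\mid\tau(a)>0\text{ for all }\tau\in\partial I\}.
\]
We take all the marks $(\Q I,\R\tau)$ with $\tau\in\partial I$.

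For $s\in\Sigma$, let $I_s$ be the ideal generated by $\{t-s\mid s\leq t\in\Sigma\}$. These ideals decrease as $s$ increases, so there is a least one, say $J=I_s$. Since $\Sigma$ is directed, neither the coset $s+J$ nor the functions
\[
\tau'(a)=\sup\{\tau(t-a)\mid s\leq t\in\Sigma\}\qquad(\tau\in\partial J,\ a\in s+\Q J)
\]
depend on the choice of such an $s$. Each $\tau'$ is affine or identically $+\infty$.

We claim that $a\in s+J$ lies below an element of $\Sigma$ if and only if $\tau'(a)>0$ for all $\tau\in\partial J$. If the inequalities hold, directedness gives a single $t\geq s$ in $\Sigma$ with all $\tau(t-a)>0$, and then $a\leq t$. Conversely, suppose $a,s\leq t\in\Sigma$. Then $I_t=J$, so for each $\tau$ there is $t'\geq t$ in $\Sigma$ with $\tau(t'-t)>0$. Thus $\tau'(a)>0$.

Now $\Sigma$ consists of the positive elements lying below such an $a$. We add the mark $(s+\Q J,0)$ and the marks $(s+\Q J,\R\tau')$ for which $\tau'$ is finite. To recover $A^+$ and $\Sigma$ from $A$ and the marks, we need only the roles and the signs of the marks. So the map is finite-to-one, and it is clearly equivariant. It is Borel because the construction only quantifies over rational vectors and subspaces and selects vertices of state spaces, which are compact sets varying in a Borel way.
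\end{proof}

\section{Some Borel reductions and the small cases}\label{reductions}

The first two constructions below are adapted from \cite[Section 3]{ellis}.

\begin{lemma}\label{easy}
Let $n\geq2$. Then $\cong^+_{n,k}$ is Borel reducible to both $\cong^+_{n+1,k}$ and $\cong^+_{n+1,k+1}$. Also $(\cong_n^{\mathcal C})\leq_B(\cong_{n+1}^{\mathcal C})$ for each class in Theorem \ref{rank}.
\end{lemma}

\begin{proof}
We order $B=A\oplus\Q$ in three ways. Each gives a Borel homomorphism, so we need only check that $B$ determines $A$ up to isomorphism.

\emph{Adding an infinitesimal.} Let $A$ be simple, and declare $(a,t)>0$ when $a>0$. Use the unit $(u,0)$ if $A$ is unital, and the scale $((\Sigma\setminus\{0\})\times\Q)\cup\{0\}$ otherwise. By Theorem \ref{ehs}, $B$ is a simple dimension group with the same states. We have $A\cong B/\Q z$, where $\Q z\subseteq B$ is a line of infinitesimals. Given another such line $\Q z'$, choose $\lambda:B\to\Q$ with $\lambda(z)=1$ and $\lambda(z')=-1$, vanishing on the unit if there is one. The involution $b\mapsto b+\lambda(b)(z'-z)$ exchanges the lines. It moves elements by infinitesimals, so it preserves the order and any scale with no largest element. Hence $B/\Q z\cong B/\Q z'$.

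\emph{Adding a state.} Let $A\in\SDG_{n,k}$. Give $B$ the unit $u_B=(u,1)$, the extreme states of $A$, and the projection onto $\Q$ as a further extreme state. Call $(q,e)$ \emph{split} if $q$ is an extreme state of $B$, $\Q e\subseteq B$, $q(e)=1$, and the other extreme states vanish at $e$. For one split pair, $A$ is $\ker q$ with unit $u_B-e$ and the remaining extreme states. So it suffices to carry any split pair $(q,e)$ to any other $(q',e')$ by an automorphism. If $q\neq q'$, use $b\mapsto b+(q(b)-q'(b))(e'-e)$. If $q=q'$, then $e'-e$ is infinitesimal. In this case use $b\mapsto b+\lambda(b)(e'-e)$, where $\lambda:B\to\Q$ has $\lambda(e)=1$ and $\lambda(u_B)=\lambda(e'-e)=0$.

\emph{Adding an ideal.} For arbitrary $A$, give $B$ the product order and the scale $\Sigma\times[0,1]$. Suppose $B=A\oplus Q=A'\oplus Q'$ are two such decompositions. If $Q=Q'$, then $A\cong B/Q\cong A'$. Otherwise distributivity gives $A=(A\cap A')\oplus Q'$ and $A'=(A\cap A')\oplus Q$. Order and scale split over a direct sum of ideals, so again $A\cong A'$.
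\end{proof}

\begin{lemma}\label{upper}
If $n\geq3$ and $m\geq\mu(n,k,l)$, then $(\cong^+_{n,k})\leq_B^w(\cong^+_{m,l})$. If also $l\geq k$, then $(\cong^+_{n,k})\leq_B(\cong^+_{m,l})$.
\end{lemma}

\begin{proof}
By Lemma \ref{easy}, we may assume $l<k$ and $m=\mu(n,k,l)$. Given $(A,u;\tau_1,\dots,\tau_k)$, let $B$ be the image of $A^k$ in
\[
(\Q^n)^k\big/\{(t_1u,\dots,t_ku)\mid t_i\in\Q,\ \textstyle\sum t_i=0\},
\]
and let $u_B$ be the image of $(u,0,\dots,0)$. The rank of $B$ is $k(n-1)+1$. A $k\times k$ matrix $c$ with row sums $1$ defines a functional $\tau_c(a_1,\dots,a_k)=\sum c_{ij}\tau_j(a_i)$ on $B$ with $\tau_c(u_B)=1$. Let $\mathcal M$ be a linearly independent set of such matrices, invariant under conjugation by $\Sym_k$ and containing a permutation matrix.

The matrices $(\tau_j(a_i))$ are dense in $\R^{k\times k}$, so Theorem \ref{ehs} applies to $(B,u_B;(\tau_c)_{c\in\mathcal M})$. By invariance, its isomorphism type does not depend on the enumeration of the $\tau_j$. Choosing an enumeration and a basis in a Borel way, we obtain a Borel homomorphism. It is countable-to-one: once the rational coordinates are known, $A$ is the intersection of $B$ with the first copy of $\Q^n$, and the permutation matrix recovers the $\tau_j$.

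For $l=1$, let $\mathcal M$ consist of the identity. For $l=2$, add the matrix with all entries $1/k$. For larger $l$, follow this by adding $l-2$ states as in Lemma \ref{easy}. For $(k,l)=(4,3)$ we may instead let $\mathcal M$ consist of the three double transpositions, which gives rank $4n-3$.

There is a second construction for $(k,l)=(4,3)$, modelled on the resolvent cubic. The functionals $q_j=2(\tau_j+\tau_4)-\sum_i\tau_i$, for $j=1,2,3$, are independent, vanish at $u$, and are permuted up to sign by $\Sym_4$. Give $A\oplus S^2(\Q^n/\Q u)$ the unit $(u,0)$ and the three states $(\frac14\sum_i\tau_i)\oplus q_j^2$. The squares $q_j^2$ are independent, so Theorem \ref{ehs} applies. The rank is $\binom{n+1}2$, and the new states determine the old ones up to finitely many choices.
\end{proof}

\begin{lemma}\label{small}
Isomorphism on $\DG_1$ is hyperfinite, and $(\cong_2^+)\sim_BE_0$.
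\end{lemma}

\begin{proof}
Borel actions of countable abelian groups are hyperfinite \cite{gj}, and this gives the first claim. In rank $2$, normalize the unit to be $(1,0)$. States are then real numbers, and isomorphism is induced by $\Q\rtimes\Q^\times$. Consider the midpoint of the state space. Where it is rational we can move it to $0$, which leaves an action of the abelian group $\Q^\times$. Where it is irrational the action is free. Free Borel actions of $\Q\rtimes\Q^\times$ are hyperfinite by \cite[Corollary 1.11]{cjmst}, since this group is an increasing union of extensions of $\Q$ with finitely generated abelian quotient. Thus $(\cong_2^+)\leq_BE_0$. Conversely, $E_0\sim_B(\cong_1)\leq_B(\cong_2^+)$ by Baer's classification and Theorem \ref{ellis}.
\end{proof}

\section{Cocycles}\label{cocycles}

Null sets in a Lie group $G$ refer to Haar measure, and $\nu$ denotes an equivalent probability measure. We often use that the translates of a measurable function vary continuously in $\nu$-measure. In particular, a countable dense subgroup $\Lambda$ acts ergodically by left translation. The action is \emph{strongly ergodic} if $\nu(Z_i)(1-\nu(Z_i))\to0$ whenever $\nu(\gamma Z_i\triangle Z_i)\to0$ for all $\gamma\in\Lambda$. It is \emph{superrigid} if every Borel cocycle $\alpha$ from $\Lambda\times G$ to a countable group satisfies $\alpha(\gamma,g)=\phi(\gamma g)^{-1}\delta(\gamma)\phi(g)$ a.e., for some homomorphism $\delta$ and Borel map $\phi$.

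\begin{thm}[{\cite[Proposition G]{ioana}, \cite[Theorem C]{dv}}]\label{dv}
Let $G$ be a simply connected Lie group, and let $H_1,H_2$ be compactly generated locally compact second countable groups. Let $X$ be the quotient of $G\times H_1\times H_2$ by a lattice whose projection $\Lambda$ to $G$ is dense. Suppose that neither $H_i$ has almost invariant vectors in $L^2_0(X)$. Then the action of $\Lambda$ on $G$ is strongly ergodic and superrigid.
\end{thm}

\begin{lemma}\label{constant}
Let $\Lambda$ be a countable dense subgroup of a connected Lie group $G$. Every equivariant Borel map $F$ from $G$ to a countable $\Lambda$-set is a.e.\ constant.
\end{lemma}

\begin{proof}
The set $\{g\mid F(gh)=F(g)\}$ is $\Lambda$-invariant, and is non-null for $h$ near $1$. So the $h$ for which it is conull form an open subgroup, which must be $G$.
\end{proof}

Fix $d\geq2$. Let $V=\R^d$, $P=V\rtimes\SL(V)$ and $\Gamma=\Q^d\rtimes\SL_d(\Q)$. Let $\tP$ be the universal cover of $P$, and let $\tG$ be the preimage of $\Gamma$. The \emph{root groups} are the one-parameter groups $e_{ij}(t)$ of elementary matrices and $e_i(t)$ of coordinate translations, lifted to $\tP$. They generate $\tP$.

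\begin{corollary}\label{superrigid}
The action of $\tG$ on $\tP$ is strongly ergodic and superrigid.
\end{corollary}

\begin{proof}
Write $P(R)=R^d\rtimes\SL_d(R)$. The preimage $\Lambda\leq\tP$ of $P(\Z[1/6])$ is dense, and it embeds as a lattice in $\tP\times P(\Q_2)\times P(\Q_3)$. Let $X$ be the quotient and let $p\in\{2,3\}$. Since $\Q_p+\Z[1/6]$ is dense in $\R\times\Q_2\times\Q_3$, the $\Q_p^d$-invariant functions on $X$ are those which come from
\[
X'=\SL_d(\R\times\Q_2\times\Q_3)/\SL_d(\Z[1/6]).
\]
The group $P(\Q_p)$ has no almost invariant vectors in their orthogonal complement, because $(P(\Q_p),\Q_p^d)$ has relative property (T) \cite[Section 1.4]{bhv}. It has none in $L_0^2(X')$, because $\SL_d(\Q_p)$ has none in $L^2_0(\SL_d(\mathbb A)/\SL_d(\Q))$ \cite{clozel}. So Theorem \ref{dv} applies to $\Lambda$, and the larger group $\tG$ is strongly ergodic too.

Given a cocycle $\alpha$ for $\tG$, we may assume that its restriction to $\Lambda$ is a homomorphism $\delta$. Let $\gamma\in\tG$. The group $\Lambda\cap\gamma^{-1}\Lambda\gamma$ has finite index in $\Lambda$, so it is dense. For $\lambda$ in this group,
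\[
\alpha(\gamma,\lambda g)=\delta(\gamma\lambda\gamma^{-1})\alpha(\gamma,g)\delta(\lambda)^{-1}.
\]
By Lemma \ref{constant}, $\alpha(\gamma,\cdot)$ is a.e.\ constant.
\end{proof}

\begin{lemma}\label{unipotent}
Every homomorphism $\varphi:\Q\to\GL_M(\Q)$ is $t\mapsto\exp(t\xi)$ for a nilpotent rational matrix $\xi$.
\end{lemma}

\begin{proof}
For every $r$, each eigenvalue of $\varphi(t)$ has an $r$th root of degree at most $M$. By Northcott's theorem it is a root of unity. Its order divides some $r_0$ depending only on $M$, so $\varphi(t)=\varphi(t/r_0)^{r_0}$ is unipotent. Now take logarithms.
\end{proof}

\section{Homomorphisms from the affine group}\label{rigidity}

Two rank $m$ subgroups of $\Q^m$ are \emph{quasi-equal}, written $A\approx A'$, if each contains a nonzero multiple of the other. Each quasi-equality class is countable. For a prime $p$, let $A_p$ be the $\Z_p$-span of $A$ in $\Q_p^m$, and let $D_p(A)$ be the largest $\Q_p$-subspace of $A_p$. Then $A_p$ is open, it is compact modulo $D_p(A)$, and $A=\bigcap_p(\Q^m\cap A_p)$. Hence $A\approx A'$ if and only if $D_p(A)=D_p(A')$ for all $p$ and $A_p=A'_p$ for all but finitely many $p$. For marked groups, $\omega\approx\omega'$ means that the groups are quasi-equal and the lists of marks are equal.

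To \emph{adjust} a map $f$ into $\Omega_{m,j}$ is to replace $f(g)$ by $\phi(g)f(g)$, where $\phi$ is a Borel map into $\Theta$.

\begin{thm}\label{rigid}
Let $f:\tP\to\Omega_{m,j}$ be Borel, with $f(\gamma g)\in\Theta f(g)$ for all $\gamma\in\tG$ and a.e.\ $g$. After adjusting $f$, the following hold.
\begin{enumerate}
\item[(a)] The underlying group of $f(g)$, and the affine subspace in each of its marks, are a.e.\ constant.
\item[(b)] For each $\gamma\in\tG$ there is $\theta_\gamma\in\Theta$ with $f(\gamma g)=\theta_\gamma f(g)$ a.e.
\item[(c)] If $m\leq d$, then $f(vg)=f(g)$ a.e.\ for each translation $v\in V$. If $m<d$, then $f$ is a.e.\ constant.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A^g$ for the underlying group of $f(g)$.

\emph{Step 1: untwisting.} We deal with stabilizers as Thomas does in \cite{thomas}. Let $\omega$ have group $A$ and marks $(W_i,\R\tau_i)$, and put $S(\omega)=\{\theta\mid\theta\omega\approx\omega\}$. Let $\mathcal A$ be the set of rational matrices $T$ such that $rTA\subseteq A$ for some $r\geq1$, and $TW_i\subseteq W_i$ and $\tau_i\circ T\in\R\tau_i$ for all $i$. This is an affine subspace which contains $1$ and is closed under products. If $T\in\mathcal A$ is invertible, then $T\mathcal A=\mathcal A$ by dimension, so $T^{-1}\in\mathcal A$. Thus $S(\omega)\cap\GL_m(\Q)=\mathcal A\cap\GL_m(\Q)$. It follows that $S(\omega)$ is the group of rational points of its Zariski closure. In particular, there are only countably many possibilities for it.

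By ergodicity, we can adjust $f$ so that $S(f(g))$ is a.e.\ a fixed group $S$. Let $N$ be its normalizer in $\Theta$, and let $\mathbf S,\mathbf N$ be the Zariski closures. Then $N/S$ embeds in the rational points of the linear algebraic group $\mathbf N/\mathbf S$. The formula $\alpha(\gamma,g)=\{\theta\mid\theta f(g)\approx f(\gamma g)\}$ defines a cocycle into $N/S$. By Corollary \ref{superrigid}, after an adjustment with values in $N$ there is a homomorphism $\delta:\tG\to N/S$ such that
\begin{equation}\label{untwisted}
f(\gamma g)\approx\theta f(g)\quad\text{a.e., for all }\gamma\in\tG\text{ and }\theta\in\delta(\gamma).
\end{equation}

\emph{Step 2: $D_p(A^g)$ is a.e.\ constant.} Let $e$ be a root group. By Lemma \ref{unipotent}, $\delta(e(t))$ is unipotent for $t\in\Q$. Choose a representative of $\delta(e(1))$ in $N$, and let $\exp\xi$ be its unipotent part. By uniqueness of unipotent roots, $\exp(t\xi)\in\delta(e(t))$ for all $t\in\Q$. Hence
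\[
D_p(A^{e(t)g})=\exp(t\xi)D_p(A^g)\quad\text{a.e.}
\]
Given $t\in\R$, choose rationals $t_i$ tending to $t$ in $\R$ and to $0$ in $\Q_p$. Passing to the limit in measure gives $D_p(A^{e(t)g})=D_p(A^g)$ a.e. The root groups generate $\tP$, so the claim follows.

\emph{Step 3: $A^g$ lies a.e.\ in one quasi-equality class.} As in \cite{ioana}, we compare $f$ with its right translates. By strong ergodicity, there are a finite $F\subseteq\tG$ and $\varepsilon>0$ such that $\nu(Z)\neq\frac12$ whenever $\nu(\gamma^{-1}Z\triangle Z)<\varepsilon$ for all $\gamma\in F$. By \eqref{untwisted}, there are $T_\gamma\in\GL_m(\Q)$ with $A^{\gamma g}\approx T_\gamma A^g$ a.e. The sets
\[
X_q=\{g\mid A^{\gamma g}_p=T_\gamma A^g_p\text{ for all }\gamma\in F\text{ and }p>q\}
\]
increase to a conull set. Fix $h\in\tP$ and a path $(h_s)_{s\in[0,1]}$ from $1$ to $h$. By Dini's theorem, there is $q$ with $\nu(X_qh_s^{-1})>1-\varepsilon/2$ for all $s$. We may also assume that $T_\gamma\in\GL_m(\Z_p)$ for $\gamma\in F$ and $p>q$.

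For $r>q$, the map
\[
c_r(A)=\big((A_p\cap p^{-r}\Z_p^m)+p^r\Z_p^m\big)_{q<p\leq r}
\]
takes finitely many values and commutes with $T_\gamma$ for $\gamma\in F$. Put
\[
Z_{r,s}=\{g\mid c_r(A^g)=c_r(A^{gh_s})\}.
\]
If $g\in X_q\cap X_qh_s^{-1}$ and $\gamma\in F$, then $g\in Z_{r,s}$ if and only if $\gamma g\in Z_{r,s}$. So $\nu(Z_{r,s})\neq\frac12$. This measure is continuous in $s$ and equals $1$ at $s=0$, whence $\nu(Z_{r,1})>\frac12$.

The sets $Z_{r,1}$ decrease with $r$, and on their intersection $A^g_p=A^{gh}_p$ for all $p>q$. Together with Step 2, this gives $A^g\approx A^{gh}$ on a set of measure at least $\frac12$. The set of such $g$ is invariant by \eqref{untwisted}, so it is conull. Since $h$ was arbitrary, Fubini's theorem proves the claim.

\emph{Step 4: parts (a) and (b).} Consider the tuple formed by $A^g$ and the affine subspaces of $f(g)$. By Step 3, it takes countably many values off a null set. Its $S$-orbit is a $\delta$-equivariant function of $g$, because some member of $\delta(\gamma)$ carries $f(g)$ exactly to $f(\gamma g)$. By Lemma \ref{constant}, the orbit is a.e.\ constant. An adjustment with values in $S$ now gives (a), say with $A^g=B$, and it preserves \eqref{untwisted}. Each coset $\delta(\gamma)$ then contains an element $\theta_\gamma$ preserving $B$. Any such element satisfies (b), by \eqref{untwisted}.

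\emph{Step 5: part (c).} The groups $e_{ij}$ are conjugate in $\tG$, as are the groups $e_i$, and $[e_{ij}(s),e_j(t)]=e_i(st)$. So the number $b$ of root groups on whose rational points $\delta$ is nontrivial is $0$, $d^2-d$ or $d^2$. Only in the last case is $\delta$ nontrivial on translations.

Choose $a\in\tG$ lying over $\operatorname{diag}(a_1,\dots,a_d)$, with the $d^2$ numbers $a_i$ and $a_i/a_j$ $(i\neq j)$ distinct and different from $1$. For a root group $e$, we have $ae(t)a^{-1}=e(\chi t)$, where $\chi$ is the corresponding number. So $\log\delta(e(1))$, if nonzero, is an eigenvector of $\operatorname{Ad}\delta(a)$ with eigenvalue $\chi$. If $b>0$, then $\delta(a)$ has infinite order, and the Lie algebra of the Zariski closure of $\langle\delta(a)\rangle$ contributes the eigenvalue $1$. Hence
\[
b+1\leq\dim\mathbf N/\mathbf S\leq m^2.
\]
Thus $b<d^2$ if $m\leq d$, and $b=0$ if $m<d$. When $\delta$ is trivial on $e(\Q)$, we may take $\theta_{e(t)}=1$, and by continuity $f$ is invariant under $e(\R)$. This proves (c).
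\end{proof}

\begin{corollary}\label{linear}
Let $f:P\to\SDG_{m,l}$ be Borel, with $f(\gamma g)\cong f(g)$ for all $\gamma\in\Gamma$. Then there are $u\in B\leq\Q^m$, a continuous representation of $P$ on a subspace $Y\subseteq(\R^m)^*$, and independent vectors $y_1,\dots,y_l$ generating this representation, such that
\[
f(g)\cong(B,u;gy_1,\dots,gy_l)\quad\text{a.e.}
\]
Call an invertible operator on $Y$ \emph{realized} if it is $y\mapsto y\circ T$ for some $T\in\Aut(B,u)$. Then:
\begin{enumerate}
\item[(a)] Rational elementary matrices act by realized operators.
\item[(b)] If $h\in P$ and $f(gh)\cong f(g)$ for a.e.\ $g$, then there are $\sigma\in\Sym_l$ and a realized $\kappa$ commuting with $P$ such that $\kappa hy_i=y_{\sigma(i)}$ for all $i$.
\item[(c)] If a one-parameter subgroup $(h_t)$ fixes every $y_i$, then for some $g$ we have $f(gh_t)\cong f(g)$ for a.e.\ $t$.
\end{enumerate}
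\end{corollary}

\begin{proof}
Lift $f$ to $\tP$ and apply Lemma \ref{coding} and Theorem \ref{rigid}. We may then write $f(g)=(B,u;\tau_1^g,\dots,\tau_l^g)$. The pairs $(\gamma,\theta)$ with $f(\gamma g)=\theta f(g)$ a.e.\ form a group which projects onto $\tG$. So for every $\gamma$ in some finite index subgroup $\Gamma'$, there is $T\in\Aut(B,u)$ with $\tau_i^{\gamma g}=\tau_i^g\circ T$ for all $i$ and a.e.\ $g$. The group $\Gamma'$ is dense and contains the divisible groups $e(\Q)$.

For $a\in\R^m$, put $\hat a(g)=(\tau_i^g(a))_{i\leq l}$. These functions form a finite-dimensional, hence closed, subspace $M$ of $L^0(\tP,\R^l)$. It is invariant under left translation by $\Gamma'$, and so by $\tP$. Let $Y=M^*\subseteq(\R^m)^*$ carry the dual representation. This factors through $P$, since finite-dimensional representations of the universal cover of $\SL_d(\R)$ factor through $\SL_d(\R)$. By construction, $\tau_i^g\in Y$ and $\tau_i^{hg}=h\tau_i^g$ for each $h$ and a.e.\ $g$. So $g^{-1}\tau_i^g$ is a.e.\ a constant $y_i$. The $y_i$ are independent because extreme states are. They generate $Y$ because $\hat a=0$ whenever all $gy_i$ vanish at $a$. This also proves (a).

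In (b), by countability a single pair $(T,\sigma)$ satisfies $(ghy_i)\circ T=gy_{\sigma(i)}$ for all $i$ and a non-null set of $g$. Both sides are analytic in $g$, so this holds for all $g$. Hence $\kappa y=y\circ T$ preserves $Y$ and commutes with $P$. Part (c) follows from Fubini's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Lemma \ref{upper}, only the necessity of the conditions remains. Put $d=n-1$. Call an irreducible representation of $\SL(V)$ \emph{large} if it is not the trivial representation $\mathbf1$, $V$ or $V^*$.

\begin{lemma}\label{dimensions}
Let $C$ be an irreducible representation of $\SL(V)$.
\begin{enumerate}
\item[(a)] Unless $C$ is some $\Lambda^jV$, $S^2V$, $S^2V^*$ or $\mathfrak{sl}(V)$, we have $\dim C\geq d^2+d-2$.
\item[(b)] Unless $C$ is some $\Lambda^jV$, we have $\dim C\geq\binom{d+1}2$.
\item[(c)] If $C$ is large, then $\dim C\geq\max\{\binom d2,\frac32d,2d-2\}$.
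\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the fundamental weights. By Weyl's formula, the dimension increases with each coefficient of the highest weight. So, up to duality, it suffices for (a) to consider $3\omega_1$, $2\omega_1+\omega_{d-1}$, and $\omega_i+\omega_j$ with $i\leq j$ and $\{i,j\}\not\subseteq\{1,d-1\}$. The first two have dimensions $\binom{d+2}3$ and $\frac d2(d^2+d-2)$. The last also has the weight $\omega_{i-1}+\omega_{j+1}$, with multiplicity $j-i+1$. Counting the Weyl conjugates of these two weights gives dimension at least $d(d-1)+2d$ if $i<j$, and at least $\binom d2+d(d-1)$ if $i=j$. As $d\geq4$ here, (a) follows. For (b) and (c), check the representations listed in (a).
\end{proof}

Identify $\Q^n$ with the rational affine functions on $V$. For affinely independent $z=(z_1,\dots,z_k)\in V^k$, let $\Delta(z)\in\SDG_{n,k}$ be $\Q^n$ with unit $1$ and with the evaluations at the $z_i$ as extreme states. Then $\Delta(z)\cong\Delta(z')$ exactly when a rational affine bijection carries $\{z_i\}$ to $\{z_i'\}$.

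Let $x=(x_1,\dots,x_k)$ be a regular simplex centered at $0$, and let $U$ be its span, of dimension $k-1$. We regard $\SO(U)\leq\SL(U)$ as subgroups of $\SL(V)$ fixing $U^\perp$. Let $H$ and $H^0$ be the setwise and pointwise stabilizers of $\{x_i\}$ in $P$. The group $H^0\cong\Hom(V/U,U)\rtimes\SL_{n-k}(\R)$ is connected. The quotient $H/H^0$ is $\Sym_k$ if $k<n$, and $\Alt_k$ if $k=n$.

Let $F$ be a weak Borel reduction from $\cong^+_{n,k}$ to $\cong^+_{m,l}$. Apply Corollary \ref{linear} to $f(g)=F(\Delta(gx))$. We will show that $\dim Y\geq\mu=\mu(n,k,l)$.

By Corollary \ref{linear}(b), each orbit $Hy_i$ is countable, so $H^0$ fixes $y_i$. Conversely, if $(h_t)$ fixes every $y_i$, then by Corollary \ref{linear}(c) the tuples $h_tx$ take countably many values off a null set. This forces $h_tx=x$ for all $t$. Therefore
\begin{equation}\label{stabilizer}
H^0\text{ is the identity component of the stabilizer of }(y_1,\dots,y_l)\text{ in }P.
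\end{equation}
In particular the translations act nontrivially, and so $\mathfrak{sl}(V)$ acts faithfully. Write $v\cdot y$ for the derivative of the action of the translations. This is a nonzero $\SL(V)$-map $V\otimes Y\to Y$.

The invariant functional $y\mapsto y(u)$ shows that $\mathbf1$ is an $\SL(V)$-constituent of $Y$. If $C$ is large, there is no nonzero equivariant map $V\otimes(C\oplus\mathbf1)\to C\oplus\mathbf1$, since the weights of $V$ are not in the root lattice and $C\neq V,V^*$. So if $Y$ has a large isotypic component $Y_C\neq0$, it has a further nontrivial constituent, and
\begin{equation}\label{extra}
\dim Y\geq\dim Y_C+d+1.
\end{equation}

Suppose first that $l\geq k$. If $n-k\geq2$, then $\SL_{n-k}(\R)\leq H^0$ acts nontrivially, so $Y^{H^0}$ has codimension at least $n-k$. If $n-k=1$, the same bound holds because $H^0$ acts nontrivially, and if $n=k$ it is vacuous. As $\dim Y^{H^0}\geq l$, we get $\dim Y\geq n-k+l=\mu$.

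From now on let $l<k$. The triples $(h,\kappa,\sigma)$ as in Corollary \ref{linear}(b), with $h\in H$, form a group $\mathcal G$ which projects onto $H$. Those with $\sigma=1$ project onto a normal subgroup $H'\supseteq H^0$ of index at most $l!$. Since $l!<|H/H^0|$, the group $H'/H^0$ is nontrivial. For $h\in H'$, the operator $\kappa_h$ with $\kappa_hhy_i=y_i$ for all $i$ is unique, as the $y_i$ generate $Y$. So $h\mapsto\kappa_h$ is a representation commuting with $P$.

If $k=2$, then $l=1$. By \eqref{stabilizer}, the orbit of $y_1$ has dimension $2d$. It lies in the hyperplane $y(u)=1$, so $\dim Y\geq2d+1=\mu$.

Let $k\geq3$. Let $K$ be the Klein four-group if $(k,l)=(4,3)$, and $\Alt_k$ otherwise. The normal subgroup structure of $\Sym_k$ and $\Alt_k$, with the bound on the index, shows that $K\leq H'/H^0$. We identify $K$ with its copy in $\SO(U)$. Using $\kappa$ for the second factor, decompose $Y$ under $\SL(V)\times K$ as a direct sum of \emph{blocks} $C\otimes R$ with $C$ irreducible. For $K=\Alt_k$ we take $R$ irreducible over $\R$; note that $U$ is irreducible. For the four-group, $U$ is the sum of the three nontrivial characters. These are permuted transitively by $\mathcal G$, so we can take $R\in\{\mathbf1,U\}$. In either case the functional $y\mapsto y(u)$ gives a block $\mathbf1\otimes\mathbf1$.

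Call $y\in Y$ \emph{admissible} if it is fixed by $H^0$ and by $\kappa_hh$ for all $h\in K$. The $y_i$ are admissible, and so are their components in the blocks. We have $V^{H^0}=U$ and $U^K=0$. The space $(V^*)^{H^0}$ is $V^*$ if $k=n$, the annihilator of $U$ if $k=n-1$, and $0$ otherwise. So the blocks with $C$ not large which contain nonzero admissible vectors are
\begin{equation}\label{list}
\mathbf1\otimes\mathbf1,\qquad V\otimes U,\qquad V^*\otimes U\ \ (k=n),\qquad V^*\otimes\mathbf1\ \ (k=n-1).
\end{equation}

\subsection{Case I: $Y$ has a block $Y_1$ of type $V\otimes U$ or $V^*\otimes U$}

If there is a second such block, or a large constituent, then by Lemma \ref{dimensions} and $l\leq d$,
\[
\dim Y\geq(k-1)d+(2d-2)+1\geq\mu.
\]
So suppose there is neither. Choose $0\neq v\in U$. By \eqref{stabilizer}, we have $v\cdot y\neq0$ for some admissible $y$ in one of the blocks \eqref{list}.
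\begin{itemize}
\item If $y\in\mathbf1\otimes\mathbf1$, then $Y$ has a block $Y_2=V\otimes\mathbf1$.
\item If $y\in V^*\otimes U$ and $k=n$, then $Y$ has a block $Y_2=\mathbf1\otimes U$, because $V\otimes V^*=\mathbf1\oplus\mathfrak{sl}(V)$ and $\mathfrak{sl}(V)$ is large. This also covers $V\otimes U$ when $d=2$.
\item We cannot have $y\in V\otimes U$ with $d\geq3$. Indeed $S^2V$ is large, and $\Lambda^2V$ is large unless $d=3$, when it would give a second block $V^*\otimes U$.
\item We cannot have $y\in V^*\otimes\mathbf1$, since then $v\cdot y$ is proportional to $\langle y,v\rangle=0$.
\end{itemize}
Thus $Y_2$ exists. It has dimension $d$ and no nonzero admissible vectors. Counting $\mathbf1\otimes\mathbf1$ as well, we get $\dim Y\geq kd+1$. This suffices if $k\leq4$ or $l\leq2$. If $k\geq5$, then $U$ is absolutely irreducible, so the admissible vectors of $Y_1$ span at most a line. There are $l$ independent admissible vectors in $Y$, so $\dim Y\geq kd+l-1$, as required.

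\subsection{Case II: $Y$ has no such block}

The admissible vectors in the other two blocks of \eqref{list} are fixed by $\SO(U)$. By \eqref{stabilizer}, some block $C\otimes R$ with $C$ large contains an admissible vector $y$ which is not fixed by $\SO(U)$. By \eqref{extra}, it suffices to prove
\begin{equation}\label{goal}
\dim(C\otimes R)\geq\mu-d-1.
\end{equation}
The right side is at most $(k-1)d$ for $k\leq4$, and at most $(k-1)d+k-3$ in general.

Suppose $R\neq\mathbf1$. Then $\dim R$ is at least $2$ for $k=3,4$, at least $3$ for $k=5$, and at least $k-1$ for $k\geq6$. Since $\dim C\geq\frac32d$ and $d\geq k-1$, we obtain \eqref{goal} in each case.

Suppose $R=\mathbf1$, so that $y\in C^{H^0}$ is fixed by $K\leq\SO(U)$. The group $H^0$ contains the unipotent radical of the parabolic subgroup stabilizing $U$. So by highest weight theory, $C^{H^0}$ is the irreducible representation of $\SL(U)$ whose highest weight is the restriction of that of $C$.

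If $C$ were an exterior power of $V$, then $C^{H^0}$, being nontrivial, would be $\Lambda^jU$ with $0<j<k-1$. But this has no nonzero $K$-fixed vector. For $\Alt_k$, the reason is that it is an irreducible representation of $\Sym_k$ of dimension greater than $1$. For the four-group, $\Lambda^2U\cong U$. Hence $\dim C\geq\binom{d+1}2=\binom{n+1}2-d-1$. This proves \eqref{goal} when $(k,l)=(4,3)$.

Otherwise $K=\Alt_k$. If $C$ were $S^2V$, $S^2V^*$ or $\mathfrak{sl}(V)$, then $C^{H^0}$ would embed in $U\oplus\operatorname{End}(U)$ as a representation of $\SO(U)$. Now $U^K=0$. The commutant of $K$ on $U$ is $\R$ for $k\geq4$ and $\mathbb C$ for $k=3$, so it equals the commutant of $\SO(U)$. Thus $y$ would be fixed by $\SO(U)$. By Lemma \ref{dimensions}(a), we conclude that
\[
\dim C\geq d^2+d-2\geq(k-1)d+k-3.
\]
This proves \eqref{goal}, and with it Theorem \ref{main}(a).

\subsection{Borel reductions}

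For $l\geq k$, part (b) follows from (a) and Lemma \ref{upper}. For $l<k$ we must rule out a Borel reduction $F$. Since $\mu\geq2n-1$, the only case left is $k\leq n-2$ and $2n-2<m\leq\binom n2$. Here $d\geq4$.

By \eqref{extra} and Lemma \ref{dimensions}, a large constituent would give $m>\binom n2$, so there is none. As $(V^*)^{H^0}=0$, we can write $y_i=y_i'+y_i''$, where $y_i'$ is fixed by $\SL(V)$ and $y_i''$ lies in a sum of copies of $U\subseteq V$. Translations act trivially on copies of $V$, because $S^2V$ and $\Lambda^2V$ are large. So for $g=(v,a)\in V\rtimes\SL(V)$,
\[
gy_i=y_i'+v\cdot y_i'+ay_i''.
\]
Both $v$ and $a|_U$ are linear functions of $gx$. Hence $gy_i=\pi_i(gx)$ for affine maps $\pi_i:V^k\to Y$. The orbit $Px$ is open and conull in $V^k$, so
\[
F(\Delta(z))\cong(B,u;\pi_1(z),\dots,\pi_l(z))\quad\text{for a.e.\ }z\in V^k.
\]

Choose $h\in H'\setminus H^0$, and let $\rho\neq1$ be the permutation of the factors of $V^k$ with $\rho x=hx$. Let $\gamma\neq1$ be a rational elementary matrix. Then $\kappa_h^{-1}\pi_i(z)=\pi_i(\rho z)$ and $\gamma\pi_i(z)=\pi_i(\gamma z)$. Put $\eta=(\gamma-1)(\rho-1)$ on $V^k$ and $\zeta=(\gamma-1)(\kappa_h^{-1}-1)$ on $Y$. We have $\eta\neq0$, $\eta^2=0$, and
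\[
(1+r\zeta)\pi_i(z)=\pi_i(z+r\eta z)\qquad(r\in\R).
\]
In particular $\zeta^2=0$.

Since $\gamma$ and $\kappa_h$ are realized, $\zeta$ is induced by an endomorphism $T$ of $B$ with $Tu=0$. The nilpotent part $T_0$ of $T$ also induces $\zeta$, and it is a rational polynomial in $T$ without constant term. So $1+rT_0\in\Aut(B,u)$ for some integer $r\geq1$. It follows that $F(\Delta(z))\cong F(\Delta(z+r\eta z))$ a.e.

If $F$ is a reduction, then $\Delta(z)\cong\Delta(z+r\eta z)$ a.e. So $1+r\eta$ agrees on a non-null set, and hence everywhere, with a permutation of the factors followed by a single affine map applied to each factor. That affine map is the identity, since $\eta$ vanishes on constant tuples. Thus the nontrivial unipotent map $1+r\eta$ has finite order, which is impossible. This completes the proof of Theorem \ref{main}.\qed

\section{Application to general dimension groups and to Ellis's conjectures}\label{applications}

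\begin{proof}[Proof of Theorem \ref{rank}]
Let $n\geq2$. Lemma \ref{easy} gives the reductions. Suppose $F$ is a weak Borel reduction from $\cong^+_{n+1,1}$ to isomorphism on $\DG_n$. Take $d=n$, and for $g\in\tP$ let $f(g)$ be the marked group coding $F(\Delta(g0))$. By ergodicity, the number of marks is a.e.\ constant. By Theorem \ref{rigid}(c) and Fubini's theorem, there is $g$ such that $f(vg)\in\Theta f(g)$ for a.e.\ $v\in V$. This is impossible, since $v\mapsto f(vg)$ is countable-to-one.

Let $n=1$. Lemma \ref{small} gives $(\cong_1^{\mathcal C})\leq_BE_0\leq_B(\cong_2^{\mathcal C})$. For the two unital classes, normalizing the unit shows that $\cong_1^{\mathcal C}$ is smooth, so the inequality is strict. For the other two, take $d=2$. Given $g\in\tP$, let $w$ be the first column of its linear part. Give $\Q^2$ the cone $\{a\mid\langle a,w\rangle>0\}\cup\{0\}$, with the whole cone as scale. This is a simple dimension group whose isomorphism type is $\tG$-invariant, and each such cone arises from only a null set of $g$. By Theorem \ref{rigid}(c) with $m=1$, any Borel homomorphism to isomorphism on $\DG_1$ sends almost all of these groups into a countable set. So it is not a reduction.
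\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
(a) If $n\leq2$, then $(\cong_n^+)\leq_BE_0\leq_B(\cong_m)$ by Lemma \ref{small}. Let $n\geq3$, and let $F$ be a Borel homomorphism from $\cong^+_{n,1}$ to $\cong_m$. Apply Theorem \ref{rigid}(a) to $g\mapsto F(\Delta(g0))$, with $d=n-1$ and no marks. Then $F(\Delta(z))$ lies in one isomorphism class for a.e.\ $z\in V$, so $F$ is not a reduction. The remaining claims follow from Theorem \ref{ellis}.

(b) Take $d=2$ and $h=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>0$ transcendental. The double cosets $\Gamma g\langle h\rangle$ are the classes of a countable Borel equivalence relation on $P$. Suppose $f$ is a weak Borel reduction from it to $\bigsqcup_n\cong_n^+$. By ergodicity, $f$ maps an invariant conull set into a single $\SDG_{m,l}$. Corollary \ref{linear}(b) then gives $h^{-r}y_i=\kappa^ry_i$, where $r=l!$ and $\kappa$ is realized and commutes with $h$.

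A realized operator is annihilated by a nonzero rational polynomial. So $q(h^{-r})y_i=0$ for some nonzero $q\in\Q[t]$. The diagonal subgroup of $\SL_2(\R)$ is diagonalizable on $Y$, and $h$ acts on the weight $j$ subspace by $\lambda^j$. As $\lambda$ is transcendental, every $y_i$ has weight $0$. By Corollary \ref{linear}(c), $f$ maps uncountably many points into one isomorphism class, a contradiction.
\end{proof}

Theorem \ref{main} leaves ordinary Borel reducibility open when the number of states decreases and the target rank is large. By part (b), for $k\leq n-2$ such a reduction would need a rank at least quadratic in $n$.

\begin{question}
Let $n\geq3$ and $1\leq l<k\leq n$. Is $(\cong^+_{n,k})\leq_B(\cong^+_{m,l})$ for some $m$? If so, what is the least such $m$?
\end{question}

\end{document}
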